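\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diam}{diam}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\gtwo{\mathfrak{g}_2}
\def\gthree{\mathfrak{g}_3}
\def\Kev{K^{\mathrm{ev}}}

\title{The convergence rate of the one-matrix bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the positivity bootstrap converges for the planar Hermitian one-matrix model. By bootstrap at level $\Lambda$, we mean the loop equations together with the positivity of the Hankel matrix of the moments of order at most $2\Lambda$. For every convex polynomial potential of degree at least four, the allowed region has a diameter of exact order $\Lambda^{\kappa-1}\xi^{2\Lambda}$, where $\xi<1$ and $\kappa$ are read off the singular points of the spectral curve. After rescaling, this region converges to an explicit convex body. A local version holds around any regular one-cut solution. For the potentials which enumerate bipartite planar maps, we also compute the optimal lower bounds at each finite level: they are the generating functions of maps of bounded radius. In the quartic case, we deduce that the lower bound converges only as $\Lambda^{-6}$ at the critical point, and that this point is located with an error of order $\Lambda^{-4}$, with explicit constants.
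\end{abstract}

\maketitle

\section{Introduction}

The loop equations of a large $N$ matrix model do not fix its moments, but they become very restrictive when combined with the fact that squares have nonnegative averages. This \emph{bootstrap} was applied to lattice gauge theory by Anderson and Kruczenski \cite{AK} and to matrix integrals by Lin \cite{Lin}, and it is now a standard source of precise numerical bounds. In practice one keeps the moments up to some order $2\Lambda$ and obtains an allowed region $K_\Lambda$, which is seen to shrink very quickly with $\Lambda$.

The basic test case is the one-matrix model. Kazakov and Zheng \cite{KZ}, who stressed that the efficiency of the method lacked an analytic explanation, identified there the intersection of all the regions $K_\Lambda$: it consists of the solutions with a nonnegative eigenvalue density on the real line. Their theorem says nothing about a finite level. Lin \cite{Lin} proposed a mechanism for the fast convergence, namely the existence of polynomials which are very small on the support of the density and large elsewhere. Berenstein and Rodriguez \cite{BR} related it, for ordinary one-dimensional integrals, to exponentially small eigenvalues of the moment matrix. To our knowledge, no rate of convergence has been proved for the planar one-matrix bootstrap. Nor is it known how accurately the method detects critical points, although it is used for this purpose \cite{Lin,KPPS}.

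The aim of this paper is to find the exact rate. We do so for all convex potentials, and locally for all regular one-cut solutions, by turning Lin's mechanism into an asymptotic formula for the whole Hankel matrix. This also gives the limiting shape of $K_\Lambda$. We then show that, for the potentials of map enumeration, the level of the bootstrap has a geometric meaning: \emph{it is a bound on the graph distance in the planar diagrams}. This rests on the relation between distances and continued fractions found by Bouttier and Guitter \cite{BG}, and gives access to the critical regime.

Section~\ref{sec:setup} defines the regions $K_\Lambda$ and the one-cut solutions. In Section~\ref{sec:hankel}, we introduce suitable coordinates around such a solution and compute the Hankel matrix at large $\Lambda$. The rate and the limit shape are stated in Section~\ref{sec:final}, and made fully explicit for the quartic potential. Section~\ref{sec:maps} presents the approach via planar maps and its application to the critical point. Section~\ref{sec:conclusion} lists the cases that we leave open. Two technical verifications are postponed to Appendices A and B.

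\section{Loop equations and Hankel positivity}\label{sec:setup}

\subsection{The bootstrap at level $\Lambda$}
Let $V$ be a real polynomial with $d=\deg V'\geq 2$. For a linear form $\mu$ on polynomials, with moments $m_n=\mu(x^n)$ and $m_0=1$, we set
\begin{equation*}
\Delta_\mu(f)=\mu(V'f)-(\mu\otimes\mu)(\partial f),\qquad \partial f(x,y)=\frac{f(x)-f(y)}{x-y}\ .
\end{equation*}
The \emph{loop equations} state that $\Delta_\mu=0$. The equation for $f=x^n$ expresses $m_{n+d}$ in terms of lower moments. Each $c=(m_1,\dots,m_{d-1})\in\mathbb{R}^{d-1}$ thus extends to a unique solution $\mu_c$. The \emph{allowed region at level} $\Lambda$ is
\begin{equation*}
K_\Lambda=\{c:\ \mu_c(f^2)\geq 0\ \hbox{for all real $f$ with}\ \deg f\leq\Lambda\}\ ,
\end{equation*}
i.e., the set where the Hankel matrix $(m_{k+l})_{0\leq k,l\leq\Lambda}$ is positive semidefinite. These sets decrease with $\Lambda$. When $V$ is even, we denote by $\Kev_\Lambda$ the part of $K_\Lambda$ where the odd moments vanish.

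With $W(x)=\sum_{n\geq0}m_nx^{-n-1}$ and $\Pi(x)=\mu(\partial V'(x,\cdot))$, any linear form satisfies
\begin{equation}\label{eq:defect}
V'W-W^2-\Pi=\sum_{n\geq0}\Delta_\mu(x^n)\,x^{-n-1}\ .
\end{equation}
For $\mu=\mu_c$, this gives
\begin{equation*}
W_c=\tfrac12\big(V'-\sqrt{D_c}\big),\qquad D_c=V'^2-4\Pi_c\ ,
\end{equation*}
with $\sqrt{D_c}\sim V'$ at infinity. Note that $c\mapsto\Pi_c$ is an affine bijection onto the real polynomials of degree $d-1$ having the same leading coefficient as $V'$.

\subsection{One-cut solutions}
An affine change of the variable $x$ preserves the form of the problem and acts on $c$ by an invertible affine map. We call $c_*$ a \emph{regular one-cut solution} if, after such a change,
\begin{equation*}
\sqrt{D_*}=M(x)\sqrt{x^2-4}\ ,
\end{equation*}
where $M$ is a real polynomial of degree $d-1$ which is positive on $[-2,2]$. A star always indicates a value at $c_*$. The form $\mu_*$ is then the probability measure with density $M(x)\sqrt{4-x^2}/(2\pi)$ on $[-2,2]$.

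Off this segment we write $x=z+1/z$ with $|z|<1$. The distinct zeros of $M$, hereafter called the \emph{nodes}, read $\beta_j=\xi_j+1/\xi_j$ with $0<|\xi_j|<1$. Their multiplicities $k_j$ add up to $d-1$. We set
\begin{equation}\label{eq:xikappa}
\xi=\max_j|\xi_j|\ ,\qquad \kappa=\max\{k_j:\ |\xi_j|=\xi\}\ .
\end{equation}
Thus $-\log\xi$ is the smallest value taken at a node by the Green function of the complement of the support. We also factor
\begin{equation*}
M(z+1/z)=A(z)A(1/z),\qquad A(z)=A_0\prod_j(1-\xi_jz)^{k_j},\qquad A_0>0\ .
\end{equation*}

The main examples come from convex potentials, for which the following essentially classical facts are checked in Appendix A.

\begin{lem}\label{lem:convex}
Let $V$ be convex of degree at least $4$. Its equilibrium measure is a regular one-cut solution $c_*$ with no real node, and every neighborhood of $c_*$ contains $K_\Lambda$ for $\Lambda$ large enough.
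\end{lem}

\section{Asymptotics of the Hankel matrix}\label{sec:hankel}

In this section $c_*$ is a regular one-cut solution and $c$ is close to $c_*$.

\subsection{Opening the nodes}
Fix $\theta>0$ such that $e^\theta\xi<1$. Let $\cC_0$ be the ellipse $|z|=e^{-\theta}$, which surrounds $[-2,2]$ and no node. Let $\cC_j$ be a circle around $\beta_j$, so small that $|z|\geq e^{-\theta}|\xi_j|$ on it and that all these contours have disjoint closed interiors. By Rouch\'e's theorem, $D_c$ has two zeros inside $\cC_0$, $2k_j$ zeros inside $\cC_j$, and no others. Hence $W_c$ is single-valued and analytic in $(x,c)$ on and outside the contours, and, for any polynomial $F$,
\begin{equation}\label{eq:contours}
\mu_c(F)=\frac1{2\pi i}\oint_{\cC_0}FW_c\,dx+\sum_j\frac1{2\pi i}\oint_{\cC_j}FW_c\,dx\ .
\end{equation}
The first term equals $\mu_*(F)+O(|c-c_*|\sup_{\cC_0}|F|)$.

On and inside $\cC_j$, we may write $D_c$ as the square of a nonvanishing analytic function times a monic polynomial of degree $2k_j$. Completing the square in this polynomial gives
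\begin{equation}\label{eq:prep}
D_c=E_j^2\,(M_j^2-4r_j)\ ,
\end{equation}
where $M_j$ is monic of degree $k_j$ and $r_j$ is a polynomial of degree less than $k_j$. All three functions depend analytically on $c$. At $c_*$ we have $M_j^*=(x-\beta_j)^{k_j}$ and $r_j^*=0$, and we choose the sign of $E_j$ so that $E_j^*M_j^*=M\sqrt{x^2-4}$. Uniformly on $\cC_j$,
\begin{equation*}
W_c=\frac{V'-E_jM_j}{2}+\frac{E_j^*r_j}{M_j^*}+O(|r_j|\,|c-c_*|)\ ,
\end{equation*}
where $|r_j|$ is a norm of the coefficient vector. The first term is analytic inside $\cC_j$ and does not contribute to \eqref{eq:contours}.

Let $\varpi=\varpi_c$ be the unique polynomial of degree at most $d-2$ such that
\begin{equation*}
\varpi\equiv (E_j^*)^2\,r_j \mod (x-\beta_j)^{k_j}\qquad\hbox{for all $j$}\ .
\end{equation*}
It is real, by symmetry under complex conjugation. Introducing
\begin{equation*}
\ell_c(F)=\sum_j\Res_{x=\beta_j}\frac{F(x)\,\varpi_c(x)}{M(x)\sqrt{x^2-4}}\ ,
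\end{equation*}
we arrive at
\begin{equation}\label{eq:master}
|\mu_c(F)-\mu_*(F)-\ell_c(F)|\leq C\,|c-c_*|\Big(\sup_{\cC_0}|F|+\sum_j|r_j|\sup_{\cC_j}|F|\Big)\ .
\end{equation}
The constant $C$ does not depend on $F$. It is essential here that the error at each node is proportional to its own $r_j$, since different nodes will live on different exponential scales.

Finally, differentiating \eqref{eq:prep} at $c_*$ gives $d\Pi\equiv(E_j^*)^2dr_j$ modulo $(x-\beta_j)^{k_j}$. Therefore
\begin{equation}\label{eq:tangent}
\varpi_c=\Pi_c-\Pi_*+O(|c-c_*|^2)\ ,
\end{equation}
so that $c\mapsto\varpi_c$ is a system of local coordinates.

\subsection{Rescaled coordinates}
Let $\cE$ be the space of real sequences $a=(a_n)_{n\in\mathbb{Z}}$ of the form
\begin{equation*}
a_n=\sum_j a^{(j)}_n,\qquad a^{(j)}_n=(\hbox{polynomial in $n$ of degree}<k_j)\times\xi_j^n\ .
\end{equation*}
It has dimension $d-1$, and we fix any norm on it. The shift $(\sigma a)_n=a_{n+1}$ acts on $\cE$ with one Jordan block of size $k_j$ for each eigenvalue $\xi_j$. Hence
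\begin{equation}\label{eq:shift}
\|\sigma^{2\Lambda}\|\asymp\Lambda^{\kappa-1}\xi^{2\Lambda}\ ,
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. To each $a\in\cE$ corresponds a unique linear form $\Phi\mapsto\langle a,\Phi\rangle$ on the functions analytic near the $\xi_j$'s, which depends only on the derivatives of order less than $k_j$ at $\xi_j$ and satisfies $\langle a,z^n\rangle=a_n$.

We now set
\begin{equation*}
S(z)=\frac{1}{(1-z^2)A(z)}\ ,\qquad b_n(c)=\ell_c\big(z^nS(z)^2\big)\quad(n\in\mathbb{Z})\ ,
\end{equation*}
where $z$ is viewed as a function of $x$. The sequence $b(c)$ lies in $\cE$, and $\ell_c(S^2\Phi)=\langle b(c),\Phi\rangle$. Since $S(\xi_j)\neq0$, the component $b^{(j)}(c)$ and the polynomial $r_j$ are related by a fixed invertible linear map. It follows that $c\mapsto b(c)$ is a diffeomorphism from a neighborhood of $c_*$ onto a neighborhood of $0$ in $\cE$. For $a$ in a bounded subset of $\cE$ and $\Lambda$ large, we may thus define a point $c_\Lambda(a)$ by
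\begin{equation*}
b\big(c_\Lambda(a)\big)=\sigma^{2\Lambda}a\ .
\end{equation*}
This point satisfies
\begin{equation}\label{eq:sizes}
|r_j|=O(\Lambda^d|\xi_j|^{2\Lambda}),\qquad |c_\Lambda(a)-c_*|=O(\Lambda^d\xi^{2\Lambda})\ .
\end{equation}

\subsection{The limiting quadratic form}
For $a\in\cE$, the Hankel matrix $H(a)=(a_{k+l})_{k,l\geq0}$ is a symmetric operator of rank at most $d-1$ on the space of real square-summable sequences $u$. Its quadratic form is $\langle a,\hat u^2\rangle$, where $\hat u(z)=\sum_ku_kz^k$. We denote by $-\rho(a)\leq0$ its smallest eigenvalue. The function $\rho$ is convex and positively homogeneous.

\begin{lem}\label{lem:main}
Uniformly for $a$ in bounded subsets of $\cE$, as $\Lambda\to\infty$,
\begin{equation*}
\min_{f\neq0,\ \deg f\leq\Lambda}\ \frac{\mu_{c_\Lambda(a)}(f^2)}{\mu_*(f^2)}\ \longrightarrow\ 1-\rho(a)\ .
\end{equation*}
\end{lem}

\begin{proof}
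Let $p_n$ be the orthonormal polynomials of $\mu_*$. In the variable $z=e^{i\phi}$, $0\leq\phi\leq\pi$, this measure reads $|S(z)|^{-2}d\phi/(2\pi)$. By Szeg\H{o}'s theorem \cite[Theorem 12.1.2]{Sz}, the functions $s_n(z)=z^np_n(z+1/z)$ converge to $S(z)$ uniformly on compact subsets of the open unit disk.

Write $f=\sum_{k=0}^\Lambda u_k\,p_{\Lambda-k}$, so that $\mu_*(f^2)=\|u\|^2$, and assume $\|u\|=1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:szego}
z^\Lambda f(z+1/z)=\sum_{k=0}^\Lambda u_kz^ks_{\Lambda-k}(z)=S(z)\hat u(z)+o(1)\ ,
\end{equation}
uniformly in $u$ and on compact subsets of the disk. In particular,
\begin{equation*}
\sup_{\cC_0}|f|^2=O(e^{2\theta\Lambda}),\qquad \sup_{\cC_j}|f|^2=O(e^{2\theta\Lambda}|\xi_j|^{-2\Lambda})\ .
\end{equation*}
Take $c=c_\Lambda(a)$ and $F=f^2$ in \eqref{eq:master}. By \eqref{eq:sizes}, the right-hand side is $O(\Lambda^{2d}(e^\theta\xi)^{2\Lambda})$, which tends to $0$. Moreover, by \eqref{eq:szego} and Cauchy's estimates near the $\xi_j$'s,
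\begin{equation*}
\ell_c(f^2)=\big\langle\sigma^{2\Lambda}a,(f/S)^2\big\rangle=\big\langle a,(z^\Lambda f/S)^2\big\rangle=\langle a,\hat u^2\rangle+o(1)\ .
\end{equation*}
Thus $\mu_c(f^2)=1+\langle a,\hat u^2\rangle+o(1)$, uniformly in $u$ and $a$. The lemma follows, since the truncation of $H(a)$ to the indices $k,l\leq\Lambda$ converges to $H(a)$ in norm, uniformly for bounded $a$.
\end{proof}

\section{Final result}\label{sec:final}

Lemma~\ref{lem:main} singles out the closed convex set
\begin{equation*}
\Sigma=\{a\in\cE:\ \rho(a)\leq1\}=\{a\in\cE:\ I+H(a)\ \hbox{is positive semidefinite}\}\ ,
\end{equation*}
which contains a neighborhood of $0$. Our main result is that $\Sigma$ is the limit shape of the allowed region.

\begin{thm}\label{thm:main}
Let $c_*$ be a regular one-cut solution of the loop equations.

\noindent{\rm(i)} Fix $B>0$ and $0<\delta<1$. For $\Lambda$ large enough and all $a\in\cE$ with $|a|\leq B$,
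\begin{equation*}
a\in(1-\delta)\Sigma\ \Longrightarrow\ c_\Lambda(a)\in K_\Lambda\ \Longrightarrow\ a\in(1+\delta)\Sigma\ .
\end{equation*}
{\rm(ii)} If no node is real, then $\Sigma$ is compact, and $c_*$ has a neighborhood $U$ such that, for every $0<\delta<1$ and $\Lambda$ large enough,
\begin{equation*}
c_\Lambda\big((1-\delta)\Sigma\big)\subset K_\Lambda\cap U\subset c_\Lambda\big((1+\delta)\Sigma\big)\ .
\end{equation*}
{\rm(iii)} If $V$ is convex of degree at least $4$ and $c_*$ is its equilibrium measure, these inclusions hold for the whole of $K_\Lambda$. In particular, with $\xi$ and $\kappa$ as in \eqref{eq:xikappa},
\begin{equation*}
\diam K_\Lambda\asymp\Lambda^{\kappa-1}\,\xi^{2\Lambda}\ .
\end{equation*}
\end{thm}

\begin{proof}
Part (i) is immediate from Lemma~\ref{lem:main}.

For (ii), let $a\neq0$ and pick $j$ with $a^{(j)}\neq0$. The quadratic form $\Phi\mapsto\langle a^{(j)},\Phi^2\rangle$ on complex jets at $\xi_j$ is not identically zero, because $4\Phi=(\Phi+1)^2-(\Phi-1)^2$. It therefore takes the value $-1$ on some jet. As $\xi_j$ is not real, Hermite interpolation provides a real polynomial $\hat u$ with this jet at $\xi_j$, the conjugate jet at $\bar\xi_j$, and zero jets at the other points. Then $\langle a,\hat u^2\rangle=-2$, so $\rho(a)>0$. By homogeneity, $\Sigma$ is compact.

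It remains to show that the rescaled coordinates of the points of $K_\Lambda\cap U$ stay bounded. Choose $B$ such that $\rho(a)\geq2$ whenever $|a|\geq B$, and put $B'=\|\sigma^{-2}\|\,B$. By (i), there is an $n_0$ such that, for $n\geq n_0$, no point $c\in K_n$ in the domain of our coordinates satisfies
\begin{equation*}
B\leq|\sigma^{-2n}b(c)|\leq B'\ .
\end{equation*}
Let $U$ be a neighborhood of $c_*$ on which $|\sigma^{-2n_0}b(c)|<B$. A point $c\in K_\Lambda\cap U$ belongs to $K_n$ for every $n\leq\Lambda$. If $|\sigma^{-2n}b(c)|<B$ and $n_0\leq n<\Lambda$, then $|\sigma^{-2n-2}b(c)|<B'$, and hence $|\sigma^{-2n-2}b(c)|<B$. By induction $|\sigma^{-2\Lambda}b(c)|<B$, and (ii) now follows from (i).

The inclusions in (iii) follow from (ii) and Lemma~\ref{lem:convex}. The diameter is given by \eqref{eq:shift}, since $\Sigma$ is a compact neighborhood of $0$ and $c\mapsto b(c)$ is bi-Lipschitz near $c_*$.
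\end{proof}

When the nodes are simple, we may write $a_n=\sum_j\eta_j\xi_j^n$, and
\begin{equation*}
\det(I+H(a))=\det_{j,k}\Big(\delta_{jk}+\frac{\eta_j}{1-\xi_j\xi_k}\Big)\ .
\end{equation*}
The interior of $\Sigma$ is the connected component of $0$ in the set where this determinant, of fixed size $d-1$, does not vanish. It is a multi-soliton tau function, of the kind which describes distances in planar maps \cite{BDGa}.

Let us apply the theorem to the usual benchmark $V=x^2/2+gx^4/4$ with $g>0$. We use the parametrization
\begin{equation*}
g=\frac{\varrho\,(1-\varrho+\varrho^2)}{(1-4\varrho+\varrho^2)^2}\ ,\qquad R=\frac{1-4\varrho+\varrho^2}{1-\varrho+\varrho^2}\ ,\qquad 0<\varrho<2-\sqrt3\ ,
\end{equation*}
so that $R+3gR^2=1$. After the change $x\to\sqrt R\,x$, we find
\begin{equation*}
M=R+gR^2(2+x^2),\qquad A(z)=A_0(1+\varrho z^2),\qquad A_0^2=\frac1{1-\varrho+\varrho^2}\ .
\end{equation*}
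The nodes are given by $\xi_j=\pm i\sqrt\varrho$, hence $\diam K_\Lambda\asymp\varrho^\Lambda$.

On $\Kev_\Lambda$, the polynomial $\varpi$ is constant, so that $a_{2n}=a_0(-\varrho)^n$ and $a_{2n+1}=0$. The nonzero eigenvalues of $H(a)$ are then $a_0/(1-\varrho^2)$ and $-\varrho a_0/(1-\varrho^2)$, and $a$ lies in $\Sigma$ if and only if
\begin{equation*}
-(1-\varrho^2)\leq a_0\leq(1-\varrho^2)/\varrho\ .
\end{equation*}
By \eqref{eq:tangent}, $\varpi$ is equal to $gR(m_2-m_2^*)$ at first order, where $m_2$ refers to the original variable. Computing the two residues in $b_0=(-\varrho)^\Lambda a_0$ gives, at the same order,
\begin{equation*}
m_2-m_2^*=RA_0^2(1+\varrho)^2(1-\varrho^2)^3(-\varrho)^{\Lambda-1}a_0\ .
\end{equation*}
The two optimal bounds on $m_2$ over $\Kev_\Lambda$ are therefore
\begin{equation}\label{eq:quartic}
\begin{split}
&m_2^*-(C_\varrho+o(1))(-\varrho)^{\Lambda-1}\qquad\hbox{and}\qquad m_2^*-(C_\varrho+o(1))(-\varrho)^{\Lambda-2},\\
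&\hbox{where}\quad C_\varrho=\frac{(1-4\varrho+\varrho^2)(1+\varrho)^2(1-\varrho^2)^4}{(1-\varrho+\varrho^2)^2}\ .
\end{split}
\end{equation}
For instance, $\varrho\approx0.163$ at $g=1$. As a check, the lower bound at level $3$ is the positive root of $m+2gm^2=1$. It differs from $m_2^*=1-2g+9g^2-54g^3+378g^4+\cdots$ by $-g^2+14g^3-154g^4+\cdots$, and these are also the first three terms of $-C_\varrho\varrho^2$.

\section{Another approach via planar maps of bounded radius}\label{sec:maps}

We now take
\begin{equation*}
V'(x)=x-\sum_{k=2}^{p+1}g_kx^{2k-1},\qquad p\geq1,\quad g_k\geq0,\quad g_{p+1}>0\ ,
\end{equation*}
so that $d=2p+1$. For these potentials, one side of the bootstrap can be solved exactly at every level, with no regularity assumption.

\subsection{Paths and slices}
Given nonnegative weights $R_1,R_2,\dots$, let $Z_{i,j}(n)$ be the generating function of paths with $n$ steps $\pm1$, going from height $i$ to height $j$ through nonnegative heights, where a step $h\to h-1$ has weight $R_h$.

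Let $F_n^{(L)}\in[0,\infty]$ be the generating function of rooted bipartite planar maps with a root face of degree $2n$, in which all vertices are at distance at most $L$ from the root vertex. Each other face of degree $2k$ receives a weight $g_k$, with $g_k=0$ outside the range above. We shall use the formula
\begin{equation}\label{eq:FL}
F_n^{(L)}=Z_{0,0}(2n)\quad\hbox{evaluated at}\ R=R^{(L)}\ ,
\end{equation}
where $R^{(L)}$ is the least solution in $[0,\infty]^L$ of
\begin{equation}\label{eq:rec}
R_i=1+\sum_kg_kZ_{i,i-1}(2k-1)\quad(1\leq i\leq L),\qquad R_i=0\quad(i>L)\ .
\end{equation}
For $L=\infty$, this is the slice decomposition of \cite{BG}; see also \cite[Section 2]{FG}, where the vertex weights are tracked. In that decomposition, each vertex at distance $i\geq1$ from the root vertex is accounted for by exactly one use of the constant term in the equation for $R_i$. Bounding the distances by $L$ amounts to deleting this term for $i>L$. This forces $R_i=0$ for $i>L$, since $R_i$ divides $Z_{i,i-1}$.

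The components of $R^{(L)}$ are at least $1$. They are all finite as soon as $F_1^{(L)}=R_1^{(L)}$ is, since \eqref{eq:rec} gives $R_i\geq g_{p+1}R_{i+1}$.

To connect \eqref{eq:rec} with the loop equations, take any finite weights $R_i\geq0$ and define
\begin{equation*}
P_{-1}=0,\quad P_0=1,\quad P_{i+1}=xP_i-R_iP_{i-1},\qquad h_i=R_1\cdots R_i\ .
\end{equation*}
Let $\nu$ be the linear form with $\nu(P_i)=\delta_{i,0}$. Then $x^nP_i=\sum_jZ_{i,j}(n)P_j$, whence $\nu(x^n)=Z_{0,0}(n)$ and $\nu(P_iP_j)=h_i\delta_{i,j}$. In other words, the $R_i$'s are the Stieltjes continued fraction coefficients of the moments of $\nu$ \cite{Fl}. We claim the following planar analogue of Freud's equations:
\begin{equation}\label{eq:freud}
\Delta_\nu(P_i^2)=0,\qquad \Delta_\nu(P_iP_{i-1})=h_{i-1}\Big(R_i-1-\sum_kg_kZ_{i,i-1}(2k-1)\Big)\ .
\end{equation}
The first identity holds by parity. For the second, the expansion of $x^nP_i$ gives
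\begin{equation*}
\nu(V'P_iP_{i-1})=h_{i-1}\Big(R_i-\sum_kg_kZ_{i,i-1}(2k-1)\Big)\ .
\end{equation*}
We also have $\partial(P_iP_{i-1})=P_{i-1}(x)\,\partial P_i+P_i(y)\,\partial P_{i-1}$. Applying $\nu$ in $y$ to $\partial P_i$ yields a monic polynomial of degree $i-1$, so the first term contributes $h_{i-1}$ under $\nu\otimes\nu$. The second contributes $0$, since $\partial P_{i-1}$ has degree less than $i$ in $y$. This proves \eqref{eq:freud}.

\subsection{The optimal lower bounds}

\begin{thm}\label{thm:radius}
Let $L\geq1$ and $\Lambda=L+p$. The set $\Kev_\Lambda$ is nonempty if and only if $F_1^{(L)}$ is finite. In that case
\begin{equation*}
\min_{c\in\Kev_\Lambda}m_{2n}=F_n^{(L)}\qquad(1\leq n\leq\Lambda)\ ,
\end{equation*}
and all these minima are attained at the same point.
\end{thm}

\begin{proof}
Suppose that $R^{(L)}$ is finite and let $\nu$ be the associated form. It is even and nonnegative on squares. By \eqref{eq:rec} and \eqref{eq:freud}, $\Delta_\nu$ vanishes on $P_0^2,P_1P_0,P_1^2,\dots,P_L^2$, hence on all polynomials of degree at most $2L$. The moments of $\nu$ of order at most $2L+d=2\Lambda+1$ are therefore those of some $\mu_c$. This point $c$ lies in $\Kev_\Lambda$ and has $m_{2n}=F_n^{(L)}$ for $n\leq\Lambda$, by \eqref{eq:FL}.

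Conversely, let $c\in\Kev_\Lambda$ and $\mu=\mu_c$. Let $r\leq\Lambda$ be the largest integer such that $(m_{k+l})_{0\leq k,l\leq r}$ is positive definite. The monic orthogonal polynomials of $\mu$ define weights $R_1,\dots,R_r>0$. We put $R_i=0$ for $i>r$ and let $\nu$ be the associated form. We first check that, for some $e\geq0$,
\begin{equation}\label{eq:trunc}
\mu(x^n)=\nu(x^n)+e\,\delta_{n,2\Lambda}\qquad(n\leq2\Lambda)\ .
\end{equation}
This is the usual description of truncated moment sequences \cite{CF}, and it is clear if $r=\Lambda$. If $r<\Lambda$, the polynomial $P=P_{r+1}$ satisfies $\mu(P^2)=0$. By the Cauchy--Schwarz inequality, a polynomial of degree at most $\Lambda$ whose square has zero average is orthogonal to all polynomials of degree at most $\Lambda$. Pairing $x^jP$ with $x^{j+2}P$, we get inductively $\mu((x^jP)^2)=0$ as long as $\deg(x^jP)\leq\Lambda-1$. Hence $\mu$ vanishes on the multiples of $P$ of degree less than $2\Lambda$. The form $\nu$ vanishes on all multiples of $P$ and agrees with $\mu$ up to degree $r$. This gives \eqref{eq:trunc}, with $e=\mu((x^{\Lambda-r-1}P)^2)$.

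Now take $1\leq i\leq\min(L,r+1)$. The polynomial $V'P_iP_{i-1}$ has degree $2(i+p)$ and leading coefficient $-g_{p+1}$, so that
\begin{equation*}
0=\Delta_\mu(P_iP_{i-1})=\Delta_\nu(P_iP_{i-1})-g_{p+1}\,e\,\delta_{i,L}\ .
\end{equation*}
As $h_{i-1}>0$, we deduce from \eqref{eq:freud} that
\begin{equation*}
R_i\geq1+\sum_kg_kZ_{i,i-1}(2k-1)\ .
\end{equation*}
This excludes $i=r+1$, so $r\geq L$ and the inequality holds for all $i\leq L$. It remains true if the weights of index larger than $L$ are replaced by $0$. Iterating \eqref{eq:rec} from zero then shows that $R_i\geq R_i^{(L)}$ for all $i$. Hence $R^{(L)}$ is finite, and $m_{2n}\geq F_n^{(L)}$ by \eqref{eq:trunc} and \eqref{eq:FL}.
\end{proof}

The optimal point has a simple algebraic property. For $R=R^{(L)}$, the resolvent of $\nu$ is a rational function $Q/P$ with $P=P_{L+1}$, and \eqref{eq:freud} gives $\Delta_\nu(P_{L+1}P_L)=-h_L$. Multiplying \eqref{eq:defect} by $P^2$, we obtain a polynomial which tends to $-h_L$ at infinity, hence is constant. This may be rewritten as
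\begin{equation*}
(V'P-2Q)^2-D_c\,P^2=4h_L\ ,
\end{equation*}
so the spectral curve selected by the bootstrap satisfies a polynomial Pell equation.

\subsection{The case of quadrangulations}
Take $V=x^2/2-gx^4/4$ with $g>0$, so that $\Lambda=L+1$. The planar series for $m_2$ converges up to the critical value $g=1/12$, where it equals $4/3$. At level $\Lambda$, the bootstrap only excludes the couplings beyond
\begin{equation*}
g_\Lambda^{\mathrm{crit}}=\sup\{g:\ \Kev_\Lambda\neq\emptyset\}\ ,
\end{equation*}
which is the tip of the ``peninsula'' observed in \cite{Lin}. By Theorem~\ref{thm:radius}, this is the radius of convergence of $R^{(L)}$, and the lower edge of the peninsula is $R_1^{(L)}$. The system \eqref{eq:rec} becomes
\begin{equation}\label{eq:recquad}
R_i=1+gR_i(R_{i-1}+R_i+R_{i+1})\quad(1\leq i\leq L),\qquad R_0=R_{L+1}=0\ .
\end{equation}
It was solved with elliptic functions by Bouttier, Di Francesco and Guitter \cite{BDGb} in their study of trees between two walls. Their solution, which we rederive in Appendix B, gives the following.

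\begin{thm}\label{thm:critical}
Let $\gtwo(\tau)$ be the first Weierstrass invariant of the lattice $\mathbb{Z}+\tau\mathbb{Z}$, and set
\begin{equation*}
\gamma=-\frac13\ \min_{\frac1{2\sqrt3}\leq y\leq\frac{\sqrt3}2}\gtwo\big(\tfrac12+iy\big)\approx311.5\ .
\end{equation*}
As $\Lambda\to\infty$,
\begin{equation*}
g_\Lambda^{\mathrm{crit}}=\frac1{12}\Big(1+\frac{\gamma}{(\Lambda+3)^4}+O(\Lambda^{-6})\Big)\ ,
\end{equation*}
while, at $g=1/12$,
\begin{equation*}
\min_{c\in\Kev_\Lambda}m_2=\frac43-\frac{\Gamma(1/3)^{18}}{24\,\pi^6\,(\Lambda+3)^6}+O(\Lambda^{-8})\ .
\end{equation*}
\end{thm}

The exponents have a geometric explanation. A quadrangulation with $n$ faces has a radius of order $n^{1/4}$ \cite{CS}, so the lower bound at level $\Lambda$ misses the diagrams with more than about $\Lambda^4$ faces. At the critical point, their total weight is of order $\sum_{n>\Lambda^4}n^{-5/2}\asymp\Lambda^{-6}$.

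\section{Conclusion}\label{sec:conclusion}

We have obtained the exact convergence rate of the one-matrix bootstrap for all convex polynomial potentials, together with the limit shape of the allowed region. For the even potentials which count maps, we have identified the optimal lower bounds at each level, and we have shown in the quartic case that the convergence slows down to a power law at the critical point.

Several cases are not covered. Around a one-cut solution with a real node, Theorem~\ref{thm:main} describes $K_\Lambda$ only in bounded windows of the rescaled coordinates, and we have not considered multi-cut solutions. We expect the exponents of Theorem~\ref{thm:critical} to hold at any generic critical point, but have proved them only for the quartic potential. Finally, our arguments use a single variable throughout. It would be interesting to know whether the level of a multi-matrix bootstrap also bounds some distance in the corresponding decorated maps.

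\appendix

\section{Convex potentials}

We prove Lemma~\ref{lem:convex}. Here $d$ is odd and the leading coefficient $v$ of $V'$ is positive. We use the standard facts \cite{ST} that the equilibrium measure exists, satisfies the loop equations, and is the only compactly supported probability measure with bounded density for which $V(x)-2\int\log|x-s|\,d\mu(s)$ attains its minimum over $\mathbb{R}$ at every point of the support.

Let $c$ belong to all the $K_\Lambda$. As in \cite[Section 3]{KZ}, Hamburger's theorem shows that $\mu_c$ is a probability measure, and its support is compact because $W_c$ converges near infinity. The function $Y=V'-2W_c$ is analytic off the support and satisfies $Y^2=D_c$. By Stieltjes inversion, $\mu_c$ has the density $\sqrt{\max(-D_c,0)}/(2\pi)$.

On a bounded gap of the support, $Y$ would tend to $0$ at both ends. But $Y'=V''-2W_c'>0$ there, so the support is an interval, which we take to be $[-2,2]$. The zeros of $D_c$ other than $\pm2$ have even order: the real ones because $D_c$ does not change sign at them, the others because $Y$ is analytic. Hence $Y=M\sqrt{x^2-4}$ for some polynomial $M$. It is the polynomial part of $V'/\sqrt{x^2-4}$ at infinity, namely
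\begin{equation*}
M(x)=\int_{-2}^2\frac{V'(x)-V'(s)}{x-s}\,\frac{ds}{\pi\sqrt{4-s^2}}\ .
\end{equation*}
This is positive for all real $x$, as $V'$ is strictly increasing. The derivative of $V(x)-2\int\log|x-s|\,d\mu_c(s)$ is therefore negative on the left of the support, zero on it and positive on its right. So $\mu_c$ is the equilibrium measure, and $\bigcap_\Lambda K_\Lambda=\{c_*\}$.

It remains to see that $K_\Lambda$ is compact for $2\Lambda\geq d+1$. For a suitable constant $C$, the polynomial $xV'-vx^{d+1}/2+C$ is nonnegative, hence a sum of squares of polynomials of degree at most $\Lambda$. The loop equation $\mu_c(xV')=1$ then gives $m_{d+1}\leq2(1+C)/v$ on $K_\Lambda$. The same argument applied to $1+x^{d+1}\pm x^n$ bounds $m_n$ for $n\leq d$. A decreasing sequence of compact sets with intersection $\{c_*\}$ eventually enters every neighborhood of $c_*$, which ends the proof.

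\section{A derivation of Theorem~\ref{thm:critical}}

Set $\epsilon=1/(\Lambda+3)=1/(L+4)$. Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice $\mathbb{Z}+\tau\mathbb{Z}$ with $\tau=\frac12+iy$, and let $\gtwo,\gthree$ be its invariants. Both functions are real on the real axis, and $\wp$ decreases on $(0,\frac12]$.

\subsection{The elliptic solution}
The elliptic function
\begin{equation*}
G(v)=\zeta(v+2\epsilon)-\zeta(v+\epsilon)-\zeta(2\epsilon)+\zeta(\epsilon)
\end{equation*}
has simple poles at $-\epsilon,-2\epsilon$ and simple zeros at $0,-3\epsilon$. Since $\alpha=G'(0)=\wp(\epsilon)-\wp(2\epsilon)>0$, it is positive on $(0,1-3\epsilon)$. We claim that
\begin{equation*}
G(v-\epsilon)+G(v)+G(v+\epsilon)+\frac{\alpha}{G(v)}=\chi,\qquad\chi=4\zeta(\epsilon)-2\zeta(2\epsilon)\ .
\end{equation*}
Indeed, the first three terms add up to $\zeta(v+3\epsilon)-\zeta(v)$ plus a constant. The pole at $0$ cancels against that of $\alpha/G$, which leaves an elliptic function with at most one simple pole, hence a constant. Its value at $v=0$ is
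\begin{equation*}
\zeta(3\epsilon)-3\zeta(2\epsilon)+3\zeta(\epsilon)-\frac{\wp'(\epsilon)-\wp'(2\epsilon)}{2\alpha}\ ,
\end{equation*}
which equals $\chi$ by the addition formula for $\zeta$. Taking $v=\epsilon$ shows that $\chi>0$. We thus get, for every $y$, a positive solution of \eqref{eq:recquad}:
\begin{equation*}
g(y)=\frac{\alpha}{\chi^2}\ ,\qquad R_i(y)=\frac{\chi}{\alpha}\,G(i\epsilon)\ .
\end{equation*}
In particular, the least solution is finite at $g(y)$, so that $g(y)\leq g_\Lambda^{\mathrm{crit}}$.

Inserting $\zeta(v)=1/v-\gtwo v^3/60-\gthree v^5/140+O(v^7)$ gives, uniformly for $y$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:exp}
\begin{split}
12\,g(y)&=1-\tfrac13\gtwo\epsilon^4-\gthree\epsilon^6+O(\epsilon^8)\ ,\\
\tfrac34R_1(y)&=12\,g(y)-2\gthree\epsilon^6+O(\epsilon^8)\ .
\end{split}
\end{equation}
The invariant $\gtwo$ has simple zeros at $y_0=\sqrt3/2$ and $y_1=1/(2\sqrt3)$, and is negative in between. At these two hexagonal lattices,
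\begin{equation*}
\gthree(y_0)=\Big(\frac{\Gamma(1/3)^3}{2\pi}\Big)^6,\qquad\gthree(y_1)=-27\,\gthree(y_0)\ .
\end{equation*}
For large $\Lambda$, there are therefore points $y_0'=y_0+O(\epsilon^2)$ and $y_1'=y_1+O(\epsilon^2)$ at which $g(y)=1/12$. By \eqref{eq:exp}, we have $R_1(y_0')<4/3<R_1(y_1')$.

\subsection{Identification of the least solution}
Let $J(R)$ be the Jacobian matrix of the right-hand side of \eqref{eq:recquad}. Its entries are nonnegative and its row sums are at most $6g\max_iR_i$.

For $y$ near $y_0$, the minimum $\wp(\frac12)$ of $\wp$ on the real axis is bounded below by some $w>0$, since at $y_0$ it is the real root of $4X^3=\gthree$. Hence
\begin{equation*}
G(i\epsilon)=\int_\epsilon^{2\epsilon}\wp-\int_{(i+1)\epsilon}^{(i+2)\epsilon}\wp\ \leq\ \frac1{2\epsilon}-w\epsilon+O(\epsilon^3)\ .
\end{equation*}
As $\chi/\alpha=4\epsilon+O(\epsilon^5)$, we get $R_i(y_0')<2$ for all $i$ when $\Lambda$ is large. The difference $X=R(y_0')-R^{(L)}$, taken at $g=1/12$, is nonnegative. It satisfies $X\leq J(R(y_0'))X$, because the system is polynomial with nonnegative coefficients. The row sums of this matrix are less than $1$, so $X=0$. The second formula of Theorem~\ref{thm:critical} now follows from Theorem~\ref{thm:radius} and \eqref{eq:exp} at $y=y_0'$.

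For $0<g<g_\Lambda^{\mathrm{crit}}$, differentiating \eqref{eq:recquad} shows that the positive vector $X=dR^{(L)}/dg$ satisfies $JX<X$ in each component. Thus $J$ has spectral radius less than $1$ and, by the implicit function theorem, the least solution is the only solution in its vicinity.

Suppose that $g(y)<g_\Lambda^{\mathrm{crit}}$ throughout $[y_1',y_0']$. The set of those $y$ for which $R(y)$ is the least solution would be open and closed in this interval, and would contain $y_0'$. It would then contain $y_1'$, which contradicts $R_1(y_1')\neq R_1(y_0')$. Consequently
\begin{equation*}
g_\Lambda^{\mathrm{crit}}=\max_{y_1'\leq y\leq y_0'}g(y)\ ,
\end{equation*}
and \eqref{eq:exp} yields the first formula of Theorem~\ref{thm:critical}.

\end{document}
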